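# The waist inequality for complete 3-manifolds of positive scalar curvature, without min-max

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liokumovich and Wang proved that a complete non-compact 3-manifold with scalar curvature at least 6 has a proper Morse function whose level set components have area at most 33π and diameter less than 18π. We give a shorter proof, with the constants 30π and 7π. It uses no min-max theory, no mean curvature flow and no bumpy metrics. The area bound comes from Geroch's monotonicity formula for the inverse mean curvature flow and an elementary duality argument from graph theory.

## 1. Introduction

**Theorem 1.** *Let $(M,g)$ be a complete connected Riemannian 3-manifold without boundary, with scalar curvature $R\ge 6$. There is a proper Morse function $f:M\to[0,\infty)$ such that every connected component $\Gamma$ of every level set satisfies*
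$$\operatorname{Area}(\Gamma)<30\pi,\qquad \operatorname{diam}_M(\Gamma)<7\pi .$$

The manifold may be compact or not, and orientable or not. No bounded geometry is assumed.

**Previous results.** Diameter bounds of this kind go back to Gromov and Lawson [GL2]; see also [G]. Marques and Neves [MN] proved sharp area bounds for sweepouts under positive Ricci curvature. Gromov [G, §3.10] conjectured that area and diameter can be controlled together.

Liokumovich and Maximo [LM] proved the conjecture for closed manifolds, with area at most $56\pi/3$, diameter at most $26\pi/3$ and genus at most 2. Liokumovich and Wang [LW] proved it for non-compact manifolds, with the constants $33\pi$ and $18\pi$. Theirs is the only proof of the non-compact case that I know.

The proof in [LW] passes to a bumpy metric and uses min-max theory with index bounds to cut $M$ into geometrically prime regions. It subdivides these, in several cases, using the level set flow and free boundary $\mu$-bubbles. It then foliates the pieces by mean curvature flow with surgery, as modified in [LM].

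**What is new.** The proof below needs none of those steps and assumes neither the closed case nor any lemma of [LW]. Besides standard facts about minimizers, its one substantial input is the weak inverse mean curvature flow of Huisken and Ilmanen [HI], which is used only in Proposition 3. Both constants of [LW] improve. No genus bound is claimed.

**The idea.** Suppose that closed surfaces separate. If a ball cannot be cut into tiny pieces by a tree-like family of surfaces of area less than 13, then every such surface has a consistently chosen "small side" (§4). Such a choice is a *tangle*, in the sense of Robertson and Seymour [RS].

When $R\ge6$, connected surfaces moving by inverse mean curvature satisfy
$$\frac{d}{dt}\int (H^2+4)\le 8\pi-\frac12\int (H^2+4).$$
So a tiny ball can keep growing while its boundary area stays below $13$, because $4\pi<13$. It remains small until it fills everything, which is absurd (§3). Hence the tree-like family exists. Section 5 turns it into a Morse function, and §6 removes the separation hypothesis.

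## 2. Standard facts

We write $|S|$ for area, $P(E)$ for perimeter and $B_\delta(E)$ for the open $\delta$-neighbourhood of $E$. Sets of finite perimeter are taken modulo null sets, and $\partial E$ is the support of the perimeter measure. We have
$$P(E\cap F)+P(E\cup F)\le P(E)+P(F),\qquad P(E\setminus F)+P(F\setminus E)\le P(E)+P(F).\tag{1}$$

**(F1) Stable surfaces** ([SY], [GL2, §10], [G]). Let $\Sigma$ be a connected surface without boundary, possibly incomplete, with Gauss curvature $K_\Sigma$. Let $c>0$, and suppose that
$$\int_\Sigma|\nabla\xi|^2+K_\Sigma\,\xi^2\ge c\int_\Sigma\xi^2\qquad\text{for all }\xi\in C_c^\infty(\Sigma).$$
If $\Sigma$ is closed, it is a sphere or a projective plane, of area at most $4\pi/c$ and diameter at most $2\pi/\sqrt{3c}$. Otherwise no closed intrinsic ball of radius greater than $2\pi/\sqrt{3c}$ is compact. When $R\ge6$, two-sided stable minimal surfaces satisfy the hypothesis with $c=3$, and then $2\pi/\sqrt{3c}<2.1$.

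**(F2) $\mu$-bubbles** ([G], [Z], [ChL, §3]). Let $a<a'$ be regular values of a smooth proper function $d$ that is bounded below. Let $h$ be smooth on $\{a<d<a'\}$, tending to $-\infty$ as $d\to a$ and to $+\infty$ as $d\to a'$. Among sets $X$ with $\{d\le a\}\subset X\subset\{d<a'\}$, the functional
$$P(X)+\int_Xh_++\int_{X^c}h_-$$
has a minimizer; the integrals are taken within the band. Its boundary is smooth, lies in the open band, and has outward mean curvature $-h$. Each boundary component satisfies the inequality in (F1) with $c=\inf(\frac R2+\frac34h^2-|\nabla h|)$.

**(F3) Regularity** ([Ma, Part III]). Call $E$ *almost minimizing* if, for some $\Lambda$, we have $P(E)\le P(E')+\Lambda\operatorname{vol}(E\triangle E')$ whenever $E\triangle E'$ lies in a sufficiently small ball. In dimension 3, $\partial E$ is then a $C^{1,\alpha}$ surface with bounded weak mean curvature. Hence it is of class $W^{2,2}$.

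**(F4) Inverse mean curvature flow** ([HI, 1.2–1.6, (1.10), 3.1, proof of 4.2, 5.7]). Let $U$ be a complete connected non-compact 3-manifold that is conical outside a compact set. Let $E\subset U$ be a nonempty bounded smooth open set. There is a proper weak solution $u$, unique outside $E$, with $E=\{u<0\}$. Put $E_t=\{u<t\}$ and $E_t^+=\operatorname{int}\{u\le t\}$.

1. For $t>0$, the set $E_t$ is almost minimizing, each of its components meets $E$, and $P(E_t)\le P(F)$ for all bounded $F\supset E_t$.
2. For $t\ge0$, the set $E_t^+$ has least perimeter among bounded sets containing $E_t$. Its closure is $\{u\le t\}$.
3. For $t>0$, $e^{-t}P(E_t)$ is constant and at most $P(E)$. For $0\le t_1<t_2$,
$$\int_{\partial E_{t_2}}H^2\le\int_{\partial E_{t_1}}H^2+\int_{t_1}^{t_2}\Big(4\pi\chi(\partial E_t)-\int_{\partial E_t}\big(R+\tfrac12H^2\big)\Big)dt .$$

Xu [X] used this inequality to bound the $\pi_2$-systole under a positive lower bound on $R$.

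**(F5) Changing the lapse.** Let $g=\phi^2dt^2+g_t$ on $\Sigma\times I$. Let $A$ and $H$ be the second fundamental form and mean curvature of the slices in the direction $\partial_t$, and put $Q=2K_{g_t}-2\Delta_{g_t}\phi/\phi$. The Gauss and variation equations give $R=Q-|A|^2-H^2-2\partial_tH/\phi$. So, for $w=w(t)>0$, the metric $w^{-1}\phi^2dt^2+g_t$ has scalar curvature
$$wR+(1-w)Q-w'H/\phi.\tag{2}$$

**Standing assumptions.** In §§3–5, $(N,g)$ is a complete connected 3-manifold with $\inf R>6$ that satisfies:

> **(S)** Every closed connected two-sided surface in $N$ separates $N$.

By Poincaré duality, (S) says that every compactly supported closed 1-form is exact. Fix $o\in N$, and put $\varrho=\operatorname{dist}(o,\cdot)$ and $B_r=\{\varrho<r\}$. Fix a smooth function $d$ with $|d-\varrho|<1/200$ and $|\nabla d|\le10/9$.

## 3. There are no tangles

To keep the flow from escaping to infinity, we run it in a closed manifold.

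**Lemma 2.** *Let $r,\gamma>0$. There are a compact connected smooth domain $X\supset B_r$ with $H^1(X;\mathbb R)=0$, a smooth reflection-invariant metric $\tilde g$ on the double $\hat X$, and a smooth invariant open set $D\subset\hat X$, such that:*

- *$\tilde g\ge g$ on $X$;*
- *$R_{\tilde g}>0$ everywhere, and $R_{\tilde g}>6$ outside $D$;*
- *$P_{\tilde g}(D)<\gamma$ and $\operatorname{vol}_g(D\cap X)<\gamma$.*

*Proof.* If $N$ is compact, take $X=N$ and $D=\emptyset$; the double is two copies of $N$. Assume now that $N$ is non-compact.

*A nearly mean convex domain.* Fix a smooth odd function $\theta:(-L,L)\to\mathbb R$ that vanishes near 0, tends to $\pm\infty$ at $\pm L$, and satisfies $0\le\theta'\le(1+\theta^2)/4$. Fix a large generic number $a$. For small generic $b>0$, put
$$h=\theta(d-a)\ \text{ where } d\le a,\qquad h=b\,\theta(b(d-a))\ \text{ where } d\ge a,\qquad k=h_+.$$
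Then $|\nabla h|\le(1+h^2)/2$ and $|\nabla k|\le(b^2+k^2)/2$.

Let $X$ be the component containing $B_r$ of the minimizer in (F2). Its boundary consists of spheres and projective planes. So every closed 1-form on $X$ is cohomologous to one supported in the interior, and (S) gives $H^1(X;\mathbb R)=0$.

Comparison with $\{d\le a\}$ gives $|\partial X|+\int_Xk\le C$, with $C$ independent of $b$. Let $\zeta\ge0$ be smooth and vanish where $k=0$. Removing $X\cap\{\zeta>t\}$ cannot lower the functional. Integrating this statement over $t>0$ gives
$$\int_{\partial X}\zeta+\int_Xk\zeta\le\int_X|\nabla\zeta| .$$
The choice $\zeta=k^2$ gives $\int_{\partial X}k^2\le b^2\int_Xk\le Cb^2$. Cauchy–Schwarz and the choice $\zeta=k\xi^2$ then give
$$\int_{\partial X}k\le Cb,\qquad \int_{\partial X}k\xi^2\le\int_X\Big(2|\nabla\xi|^2+\frac{b^2}2\xi^2\Big)\quad\text{for all }\xi.\tag{3}$$

*A conformal correction.* Choose $\kappa>0$ with $R\ge6+2\kappa$. For $\beta\ge0$, solve
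$$8\Delta v=\kappa v\ \text{ in }X,\qquad 4\partial_\nu v=k(1+v)+\beta\ \text{ on }\partial X .$$
By (3), the associated form $\int_X(8|\nabla v|^2+\kappa v^2)-2\int_{\partial X}kv^2$ is coercive for small $b$. So there is a unique solution, it is smooth, and testing with $v_-$ shows that $v\ge0$.

For $\beta=0$, test with $v$ and use $2kv\le k+kv^2$ and (3). This gives
$$\int_X2|\nabla v|^2+(\kappa-\tfrac32b^2)v^2\le Cb .$$
Thus $\|v\|_{H^1}$ is as small as we wish if first $b$ and then $\beta>0$ are small. For $\beta>0$, the maximum principle gives $v>0$.

The metric $(1+v)^4g>g$ has strictly mean convex boundary and scalar curvature at least $(6+\kappa)(1+v)^{-4}$. Fix $\tau>0$, depending only on $\kappa$, with $(1+2\tau)^4<1+\kappa/6$. The coarea formula gives
$$\int_\tau^{2\tau}|\{v=t\}|\,dt\le\tau^{-1}\int_Xv|\nabla v|.$$
So for some generic $t\in(\tau,2\tau)$, the set $\{v>t\}$ has arbitrarily small $g$-volume and relative perimeter. Let $D$ be its double, with corners rounded outwards.

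*Smoothing the double* (as in [GL1]). Near $\partial X$, write the new metric as $dt^2+g_t$ with $t\ge0$. The slices have $H<0$ in the direction $\partial_t$. On the doubled collar use
$$ds^2+g_{\omega(s)},\qquad \omega(s)=\lambda^{-1}\log(2\cosh\lambda s).$$
This is the metric of (F5) with $w=\omega'^2$ and $dw/dt=2\lambda(1-w)$. By (2), its scalar curvature is $R+(1-w)(Q-R-2\lambda H)$, which is at least $R$ for large $\lambda$. As $\lambda\to\infty$, $\omega(s)\to|s|$ uniformly, and smoothly away from $s=0$. Interpolate to $|s|$ near the edge of the collar and take $\lambda$ large. ∎

Fix $r,\eta>0$ and put $\mu(E)=\operatorname{vol}_g(E\cap B_r)$. A *tangle* is a family $\mathcal T$ of measurable subsets of $B_r$ such that:

- **(T1)** If $E\subset N$ has perimeter less than 13 in $B_{r+6}$, then $E\cap B_r\in\mathcal T$ or $B_r\setminus E\in\mathcal T$.
- **(T2)** For all $E_1,E_2,E_3\in\mathcal T$, not necessarily distinct, $\mu(B_r\setminus(E_1\cup E_2\cup E_3))\ge\eta$.

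**Proposition 3.** *There is no tangle.*

*Proof.* Suppose that $\mathcal T$ is one. Apply Lemma 2 with radius $r+6$ and $\gamma=\min(1/20,\eta/3)$. We work in $(\hat X,\tilde g)$, with $B_r\subset X\subset\hat X$. Sets are reflection-invariant unless stated otherwise. All perimeters, areas and integrals in $\hat X$ are divided by 2, so that they count one copy of $X$.

Call $E$ *small* if $P(E)<13$ and $E\cap B_r\in\mathcal T$. By (T2), $\hat X$ is not small, so $\emptyset$ is small. The two axioms also give:

> $(*)$ If $E_1,E_2$ are small, $P(F)<13$ and $\mu(F\setminus(E_1\cup E_2))<\eta$, then $F$ is small.

Put $\mathcal W(E)=\int_{\partial E}(H^2+4)$. Call a smooth open set $E$ *good* if it is small, $E\cap X$ is nonempty and connected, and $\mathcal W(E)<51$. A tiny ball together with its mirror image is good, since $16\pi<51$.

We will find $\delta>0$ such that **every good set $E$ is contained in a good set that has a point at distance at least $\delta$ from $E$.** Iterating produces an infinite $\delta$-separated sequence in the compact space $\hat X$, a contradiction.

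*Step 1: room to grow.* By the Heintze–Karcher comparison [HK], the normal exponential map of $\partial E$ has Jacobian at most $1+Ct(1+H^2)$ at distance $t\le1$, up to the cut locus. Here $C$ depends only on $\tilde g$. Hence, for $a\le1$,
$$\operatorname{vol}(B_a(E)\setminus E)\le aP(E)+51Ca^2 .$$
Put $\delta=a^2$. Approximate $\operatorname{dist}(\cdot,E)$ within $\delta$ by a smooth invariant $(1+\delta)$-Lipschitz function. By the coarea formula, it has a smooth sublevel set between $\overline{B_\delta(E)}$ and $B_a(E)$ with perimeter at most $P(E)+O(a)$, uniformly in $E$.

Take the union of this set with $D$ and round the corners outwards. For a small $a$, fixed independently of $E$, we get a smooth open set $V\supset\overline{B_\delta(E)}\cup\overline D$ with
$$P(V)<\tfrac{51}4+3\gamma<13,\qquad \mu(V\setminus E)<3\gamma\le\eta .$$
By $(*)$, $V$ is small.

Add to $V$, one at a time, the doubles of the components of $X\setminus V$. The perimeter never increases, and we end with $\hat X$. By $(*)$, one of these doubles, say $K$, is not small. So $U=\hat X\setminus K$ is small, and so is every subset of $U$ of perimeter less than 13.

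*Step 2: the flow.* Give $U$ a complete invariant metric $g'\ge\tilde g$ that has conical ends and equals $\tilde g$ near $\overline{B_\delta(E)}\cup\overline D$. Run the flow (F4) from $E$ in the components of $U$ that meet $E$. It is invariant by uniqueness. Let $T\ge0$ be the minimum of $u$ outside $B_\delta(E)$.

Let $0<t\le T$. Then $E_t\subset B_\delta(E)$, where $g'=\tilde g$. By (F4.1), $E_t\cap X$ is connected. Also $U\setminus E_t$ has no compact component, since filling one in would lower the perimeter. As $K\cap X$ is connected, it follows that $X\setminus E_t$ is connected.

The invariant $C^1$ surface $\partial E_t$ meets $\partial X$ orthogonally, if at all. Since $H^1(X;\mathbb R)=0$, the Mayer–Vietoris sequence shows that $\partial E_t\cap X$ is connected. So $\partial E_t$ has at most two components, and $\frac12\chi(\partial E_t)\le2$.

Comparing $E_t$ with $E_t\cup D$ gives $|\partial E_t\cap D|\le P(D)<\gamma$. Hence $\int_{\partial E_t}R\ge6P(E_t)-6\gamma$. Now (F4.3) gives
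$$\mathcal W(E_{t_2})\le\mathcal W(E_{t_1})+\int_{t_1}^{t_2}\Big(8\pi+6\gamma-\tfrac12\mathcal W(E_t)\Big)dt\qquad(0\le t_1<t_2\le T).$$
Therefore $\mathcal W(E_T)\le\max(\mathcal W(E),16\pi+12\gamma)<51$. In particular $P(E_T)<13$, so $E_T$ is small. These conclusions are trivial if $T=0$.

*Step 3: the jump.* Minimize $P$ among small sets containing $E_T$. A minimizer $F$ exists by compactness and $(*)$.

We can choose $F$ with $\overline F\not\subset B_\delta(E)$. Indeed, if $\overline F\subset B_\delta(E)$, then (F4.2) gives
$$P(E_T^+)\le P_{g'}(E_T^+)\le P_{g'}(F)=P(F).$$
So $E_T^+\subset U$ is small and is also a minimizer. Its closure $\{u\le T\}$ is not contained in $B_\delta(E)$, and we use it instead.

Let $F'$ be any set, invariant or not, that differs from $F$ only in a small ball. Then $P(F'\cup E_T)\ge P(F)$. Otherwise, by (1), the union or the intersection of $F'\cup E_T$ with its mirror image would have smaller perimeter than $F$, and it would be small by $(*)$. Since $E_T$ is almost minimizing, (1) now gives
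$$P(F')\ge P(F'\cup E_T)+P(F'\cap E_T)-P(E_T)\ge P(F)-\Lambda\operatorname{vol}(F\triangle F').$$

By (F3), $\partial F$ and $\partial E_T$ are of class $C^1\cap W^{2,2}$. Away from $\partial E_T$, the surface $\partial F$ is minimal. On the contact set the two surfaces are tangent, so their mean curvatures agree almost everywhere there. Thus $\mathcal W(F)\le\mathcal W(E_T)<51$. Also $F\cap X$ is connected, since a component missing $E_T$ could be discarded.

Finally, approximate $\partial F$ from outside, in $C^1\cap W^{2,2}$, by a smooth invariant surface. By $(*)$, this gives a good set containing $\overline F$, as required. ∎

## 4. A tree of surfaces

A *region* is a closed subset of $N$ that is a smooth 3-dimensional submanifold with compact boundary. It may be empty, disconnected or non-compact.

**Proposition 4.** *For all $r,\eta>0$ there is a finite rooted tree of regions, with root $N$, such that each node $\Omega$ has these properties:*

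- *$P(\Omega)<13$ and $\partial\Omega\subset B_{r+2.5}$;*
- *$\Omega$ has either no children or two disjoint children contained in its interior;*
- *the part of $\Omega\cap B_r$ not covered by its children has volume less than $\eta$.*

Let $\mathcal F$ be the family of sets $E\subset N$ with $P(E)<13$ and $\partial E\subset\overline{B_{r+2.3}}$.

**Lemma 5.** *If $E$ has perimeter less than 13 in $B_{r+6}$, then some $E^*\in\mathcal F$ agrees with $E$ on $B_r$.*

*Proof.* Let $F$ minimize perimeter in $B_{r+6}$ among sets that agree with $E$ outside $O=\{r+0.1<\varrho<r+5\}$. Then $\partial F\cap O$ is a properly embedded two-sided stable minimal surface in $O$.

By (F1), its closed components have diameter less than 2.1, and every point of any other component is within 2.1 of $\partial O$. So a component that meets $\overline{B_{r+0.2}}$ lies in $\overline{B_{r+2.3}}$. Let $S$ be the union of these components and $\partial F\cap\overline{B_{r+0.1}}$. It is compact and relatively open in $\partial F$.

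The distributional 1-form $d\mathbf 1_F$, restricted to $S$, is therefore closed and compactly supported. By (S) it equals $dG$, and we normalize $G=\mathbf 1_F$ on the connected set $B_r$. Locally, either $G$ or $G-\mathbf 1_F$ is constant, so $G$ is integer-valued. The set $E^*=\{G\ge1\}$ has $\partial E^*\subset S$, and its perimeter is at most that of $F$ in $B_{r+6}$. ∎

*Proof of Proposition 4.* We adapt the proof of tangle–tree duality ([RS], [GGRW], [DO]).

A *scheme* is a finite tree whose vertices have degree 1 or 3, with each oriented edge labelled by a member of $\mathcal F$, subject to two rules.

- Reversing an edge replaces its label by the complement.
- The labels of the three edges leaving a vertex of degree 3 are disjoint, and the complement of their union has $\mu<\eta$.

The *leaves* of a scheme are the labels of the edges pointing to vertices of degree 1. Labels decrease along directed paths, so the leaves are pairwise disjoint.

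**Claim.** *Some scheme has $\mu<\eta$ for all its leaves.*

Suppose not. Consider the families $\mathcal A\subset\mathcal F$ that contain every member of $\mathcal F$ with $\mu<\eta$, are closed under taking subsets within $\mathcal F$, and do not contain all the leaves of any scheme. By Zorn's lemma there is a maximal such $\mathcal A$. We show that $\{E\cap B_r:E\in\mathcal A\}$ is a tangle, contradicting Proposition 3.

Suppose that three members of $\mathcal A$ violate (T2). By (1), for any two of them, one can be replaced by its difference with the other without increasing its perimeter. So we can make the three disjoint without changing their union. They are then the leaves of a scheme, which is impossible.

For (T1), call $E\in\mathcal F$ *undecided* if neither $E$ nor $E^c$ is in $\mathcal A$. By Lemma 5 it suffices to show that no set is undecided. Otherwise, let $m\ge\eta$ be the infimum of $\mu$ over undecided sets, and choose an undecided $E$ with $\mu(E)<2m$.

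Call a leaf *bad* if it is not in $\mathcal A$. Every scheme has a bad leaf. By maximality, there is a scheme $\mathcal S$ whose bad leaves all lie in $E$, and a scheme $\mathcal S'$ whose bad leaves all lie in $E^c$.

A bad leaf of $\mathcal S$ is undecided, because its complement contains $E^c$. Since $\mu(E)<2m$, the scheme $\mathcal S$ has exactly one bad leaf $Z$. Choose $\mathcal S'$ with as few bad leaves as possible, and let $Z'$ be one of them.

By compactness, some $W\in\mathcal F$ has least perimeter subject to $Z\subset W\subset (Z')^c$. Let $Y$ label an edge of $\mathcal S$ that points away from the leaf $Z$. Then $Y$ is disjoint from $Z$, so $P(W\setminus Y)\ge P(W)$. By (1), $P(Y\setminus W)\le P(Y)$.

Replace every such $Y$ by $Y\setminus W$, and label the reversed edges by the complements. The result is a scheme, since the uncovered set at each vertex only shrinks. The leaf $Z$ has become $W$, and the other leaves have shrunk. In the same way, change $\mathcal S'$ so that $Z'$ becomes $W^c$.

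Delete the vertices of these two leaves and merge their edges into one. We get a scheme whose bad leaves lie in $E^c$ and are fewer than those of $\mathcal S'$. This contradiction proves the Claim.

Put a root, labelled $N$, in the middle of an edge of the scheme given by the Claim. The labels pointing away from the root form the required tree, except that they need smoothing.

Mollify all their indicator functions with one positive linear smoothing operator that preserves constants. Take regular superlevel sets at heights in $(\frac12,1)$ that increase with depth in the tree. Siblings are then disjoint and lie in the interior of their parent. By the coarea formula and lower semicontinuity, the heights can be chosen in prescribed intervals so that the perimeters converge to the original ones as the smoothing scale tends to 0. All the strict inequalities persist. ∎

## 5. The Morse function

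For regions $Y,Y'$, write $Y\rightsquigarrow Y'$ if $Y'\subset\operatorname{int}Y$ and the set $Y\setminus\operatorname{int}Y'$ is compact and carries a Morse function to $[0,1]$ such that:

- the levels 0 and 1 are regular and equal $\partial Y$ and $\partial Y'$;
- all components of level sets have area less than 92.

This relation respects disjoint unions. It is also transitive. Indeed, in a collar $\{|t|<\varepsilon\}$ of a common boundary, the two functions have the form $\mathrm{const}+t\,a_\pm$ with $a_\pm>0$. Interpolate between $a_-$ and $a_+$ with a logarithmic cutoff. This creates no critical points, and the altered level sets are $C^1$-close to the common boundary.

The following lemma controls areas under perturbation.

**Lemma 6.** *Let $G=G_1\cdots G_l$, where each $G_j$ is smooth and has 0 as a regular value. If $G^{(n)}\to G$ smoothly near a compact set $K$, then*
$$\limsup_n|K\cap\{G^{(n)}=0\}|\le\sum_j|K\cap\{G_j=0\}| .$$

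*Proof.* Let $Z_n$ and $Z$ be the zero sets. Suppose that $m=m(x)$ factors vanish at $x\in Z$. Take normal coordinates at $x$ with no axis tangent to these $m$ surfaces. On a small cube, $\partial_i^mG^{(n)}\ne0$ for $i=1,2,3$ and large $n$.

In this cube $Z_n$ is rectifiable, since it lies in the surfaces $\{\partial_1^qG^{(n)}=0\ne\partial_1^{q+1}G^{(n)}\}$ with $q<m$. By Rolle's theorem it meets each coordinate segment at most $m$ times. Let $\pi_i$ be the coordinate projections and $\nu$ the unit normal of $Z$. For compact $L$ in the cube, the area formula gives, in the Euclidean metric,
$$\limsup_n|Z_n\cap L|\le m\sum_i\limsup_n|\pi_i(Z_n\cap L)|\le m\sum_i|\pi_i(Z\cap L)|\le m\int_{Z\cap L}\sum_i|\nu_i| .$$

So the area measures of $Z_n$ are locally bounded, and any weak limit is absolutely continuous with respect to area on $Z$. At almost every $x\in Z$ the $m$ surfaces are mutually tangent, because transverse intersections are curves. There we may take one axis nearly normal to them, so that $\sum|\nu_i|$ is arbitrarily close to 1 near $x$. The limit therefore has density at most $m(x)$ almost everywhere, which proves the lemma. ∎

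We need two moves; compare [CaL, Lemma 4.1].

**Lemma 7.** *Let $Y$ be a region.*

*(a) Suppose that $Y$ is compact, that $\phi$ is smooth near $Y$ with no critical points, and that $P(Y)+|Y\cap\{\phi=t\}|<92$ for all $t$. Then $Y\rightsquigarrow\emptyset$.*

*(b) Suppose that $\Omega$ is a region with $\partial\Omega$ transverse to $\partial Y$, and that $P(Y)+2|Y\cap\partial\Omega|<92$. Then $Y\rightsquigarrow Y_n'\sqcup Y_n''$ for regions $Y_n'\subset Y\cap\Omega$ and $Y_n''\subset Y\setminus\Omega$ whose perimeter measures converge weakly to those of $Y\cap\Omega$ and $Y\setminus\Omega$. The removed sets lie in arbitrarily small neighbourhoods of $\partial Y\cup\partial\Omega$.*

*Proof.* Write $Y=\{\rho\ge0\}$, where $\rho\le1$ has 0 as a regular value and equals 1 on $Y$ outside a collar. In (a), fix $c>\max_Y\phi$. In (b), put $c=0$ and $\phi=\sigma^2$, where $\sigma$ is a defining function of $\Omega$ equal to $\pm1$ outside a collar of $\partial\Omega$. On $\operatorname{int}Y$ put
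$$f_n=\phi-\frac1{n\rho}+\psi_n,\qquad Y_n=\{f_n\ge c\}.$$
Here $\psi_n$ is a generic perturbation, compactly supported in $\operatorname{int}Y$, with $|\psi_n|<1/n$ and $\psi_n\to0$ smoothly. It makes $f_n$ Morse on $\{f_n\le c\}$, with $c$ a regular value.

The function $1/(1+c-f_n)$ on $Y\setminus\operatorname{int}Y_n$ extends smoothly to $\partial Y$, which is a regular zero level. Its level set at height $\lambda\in[0,1]$ lies in the zero set of
$$\rho-\lambda\big((1+c-\phi-\psi_n)\rho+1/n\big).$$
As $n\to\infty$ and $\lambda_n\to\lambda$, this expression converges smoothly. The limit is $\rho$ if $\lambda=0$. Otherwise it is $\lambda\rho(\phi-t)$, where $t=1+c-1/\lambda\le c$. By Lemma 6 and the compactness of $[0,1]$, all level sets have area less than 92 for large $n$. Thus $Y\rightsquigarrow Y_n$.

In (a), $Y_n$ is empty. In (b), $Y_n$ misses $\partial\Omega$ and contains $Y\cap\{\rho\sigma^2\ge2/n\}$. So it splits into parts $Y_n'$ and $Y_n''$ that converge to $Y\cap\Omega$ and $Y\setminus\Omega$. Lemma 6, applied to $\rho\sigma^2$, gives
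$$\limsup P(Y_n)\le P(Y\cap\Omega)+P(Y\setminus\Omega).$$
By lower semicontinuity both perimeters converge, and hence so do the perimeter measures. ∎

We call (b) *cutting along $\partial\Omega$*, and we call $P(Y)+2|Y\cap\partial\Omega|$ its *cost*. The new boundaries can be made transverse to finitely many given surfaces. By the convergence in (b), strict area bounds for a finite sequence of cuts in general position can be checked on the exact pieces $Y\cap\Omega$ and $Y\setminus\Omega$. While one piece is being cut, the others are pushed slightly inwards; this is (b) with $\Omega=\emptyset$.

**Lemma 8.** *Let $Y$ be a region with $P(Y)<40$ and $\partial Y\subset B_r$. Then $Y\rightsquigarrow Y'$, where $Y'\cap B_r=\emptyset$, $Y\setminus\operatorname{int}Y'\subset B_{r+3}$, and each component of $Y'$ has perimeter less than 40.*

*Proof.* Cover $\overline{B_r}$ by balls $B_a(x_1),\dots,B_a(x_m)$ centred in it. Take $a<1/4$ so small that each $B_{3a}(x_i)$ is a normal coordinate ball in which the level sets of the first coordinate have area less than 1. Apply Proposition 4 with radius $r+\frac12$ and $\eta=a/(2m)$. Make its surfaces transverse to $\partial Y$.

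Cut $Y$ along these surfaces, starting from the root. At a node $\Omega$, the piece $Y\cap\Omega$ has perimeter less than $40+13=53$. Cutting off the first child costs less than $53+26$ and leaves a piece of perimeter less than 66. Cutting off the second child costs less than $66+26=92$.

Each final piece $Z$ is bounded by parts of $\partial Y$ and of at most three surfaces of the tree. So
$$P(Z)<79,\qquad|\partial Z\setminus B_r|<39,\qquad\operatorname{vol}(Z\cap B_{r+1/2})<\eta .$$
By the coarea formula there are generic radii $a_i\in(a,2a)$ with $\sum_i|Z\cap\partial B_{a_i}(x_i)|<m\eta/a=\frac12$. Cut these balls off $Z$ one at a time. Each cut costs less than 81.

Each piece inside a ball has perimeter less than 80, so Lemma 7(a) removes it. The remaining piece misses $B_r$ and has perimeter less than $39+\frac12$. Everything removed lies in $B_{r+3}$. ∎

The diameter bound is the usual $\mu$-bubble argument ([G], [ChL]).

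**Lemma 9.** *Every connected set $Z\subset\{r\le\varrho\le r+6\}$ has diameter less than 21.5.*

*Proof.* This is clear if $r\le\pi+0.02$. Otherwise choose a generic $a$ so that the band $\{|d-a|<\pi/2\}$ lies in $\{r-\pi-0.02<\varrho<r\}$. Apply (F2) with $h=\frac32\tan(d-a)$. Since $|\nabla h|\le\frac53+\frac34h^2$, we may take $c=\frac43$ in (F1). So every component of $\partial X$ has diameter at most $\pi$.

A generic path from $o$ to $Z$ crosses some component $\Sigma$ of $\partial X$ an odd number of times. By (S), $\Sigma$ separates $o$ from the whole connected set $Z$. Following minimizing geodesics to $o$, we see that each point of $Z$ is within $6+\pi+0.02$ of $\Sigma$. Thus $\operatorname{diam}Z\le12.04+3\pi<21.5$. ∎

**Proposition 10.** *There is a proper Morse function $f:N\to[0,\infty)$ whose level set components have area less than 92 and diameter less than 21.5. Each positive integer $j$ is a regular value, and every component of $\{f\ge j\}$ has perimeter less than 40.*

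*Proof.* Put $Y_0=N$. Obtain $Y_{j+1}$ by applying Lemma 8, with $r=3j+3$, to each of the finitely many components of $Y_j$. Then $Y_j\cap B_{3j}=\emptyset$ and
$$Y_j\setminus\operatorname{int}Y_{j+1}\subset B_{3j+6}\setminus B_{3j}.$$
Join the resulting functions so that $Y_j=\{f\ge j\}$, and apply Lemma 9. ∎

## 6. Proof of Theorem 1

Multiply all lengths in $M$ by $0.99$, so that $\inf R>6$. It suffices to obtain the bounds 92 and 21.5, because $92/0.99^2<30\pi$ and $21.5/0.99<7\pi$.

We cut along non-separating stable minimal surfaces, as in [ChL] and [LM]. We then stretch the cuts into cylindrical ends, an idea related to constructions in [MS], [So] and [X].

**Cutting.** By Zorn's lemma, choose a maximal family $\{\Sigma_i\}$ of disjoint closed connected two-sided stable minimal surfaces whose dual classes in $H^1(M;\mathbb R)$ are linearly independent.

This family is locally finite. Indeed, by (F1) the members that meet a given compact set lie in the interior of one compact domain $K$. Their classes then lie in the image of the finite-dimensional space $H^1(K,\partial K;\mathbb R)$.

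Every component $N$ of $M\setminus\bigcup\Sigma_i$ satisfies (S). Otherwise some closed co-oriented surface $S\subset N$ has intersection number 1 with a loop $\ell\subset N$. In the metric completion of $N$, take a compact smooth domain containing $S$ and a neighbourhood of $\overline{B_3(\ell)}$. Choose it so that each boundary component is either a copy of some $\Sigma_i$ or lies in $N$. Make the metric a product near the latter components, without changing it on $B_3(\ell)$.

The boundary is now minimal. Minimize area in the homology class of $S$, using integer coefficients twisted by the orientation bundle. By standard regularity and the maximum principle, the minimizer consists of smooth two-sided components, each of which is either a boundary component or an interior stable minimal surface.

Some component has nonzero intersection number with $\ell$. It is therefore interior, and by (F1) it lies in $B_3(\ell)$, where the metric is unchanged. Since $\ell$ misses every $\Sigma_i$, this component can be added to the family. This contradicts maximality.

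**Stretching.** Choose disjoint, locally finite collars $C_i=\Sigma_i\times[-t_i,t_i]$ in which $g=\phi^2dt^2+g_t$, where $\phi|_{\Sigma_i}$ is a positive first eigenfunction of the stability operator. By (F1), we can take them so thin that $\operatorname{diam}C_i<3$ and all slices have area less than 5.

In the notation of (F5), stability and the Gauss equation give $Q\ge R$ on $\Sigma_i$. Minimality gives $H=O(|t|)$. Choose a smooth even function $w$, with $0<w\le1$ for $t\ne0$, such that

- $w=t^2$ near 0;
- $w=1$ outside a very short interval;
- $|tw'|$ is very small.

A logarithmic cutoff provides such a function. By (2), the metrics $w^{-1}\phi^2dt^2+g_t$ define a metric $\hat g\ge g$ on $M\setminus\bigcup\Sigma_i$ with $\inf R_{\hat g}>6$. It is complete because $\int_0dt/t=\infty$.

Apply Proposition 10 to each component, and add $k$ to the function on the $k$-th component. This gives a proper Morse function $\hat f$ on $M\setminus\bigcup\Sigma_i$. Since $g\le\hat g$, its level set components satisfy both bounds in $(M,g)$.

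**Closing the cuts.** For each $i$, choose an integer $j_i>\max(i,\max_{\partial C_i}\hat f)$. Let $Z_i$ be the component of $\Sigma_i\cup\{\hat f\ge j_i\}$ that contains $\Sigma_i$.

Since $\hat f\to\infty$ at $\Sigma_i$, the set $Z_i$ is a compact smooth domain inside $C_i$. It consists of $\Sigma_i$ and two components of $\{\hat f\ge j_i\}$, so $P(Z_i)<80$. Lemma 7(a) does not use (S), and with the function $t$ it gives $Z_i\rightsquigarrow\emptyset$ in $(M,g)$.

On $Z_i$, replace $\hat f$ by $j_i$ plus the resulting Morse function, and smooth along $\partial Z_i$ as in §5. The new level set components have area less than 92 and diameter less than 3. We obtain a Morse function $f$ on all of $M$. It is proper because $\hat f$ is proper and $f\ge j_i>i$ on the compact set $Z_i$. This proves Theorem 1. ∎
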